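\documentclass{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}
\newtheorem{Thm}{\bf Theorem}[section]
\newtheorem{Lem}[Thm]{\bf Lemma}
\newtheorem{Cor}[Thm]{\bf Corollary}
\newcommand{\no}{\noindent}
\newcommand{\ift}{\int_{0}^{\infty}}
\newcommand{\BB}{\mathfrak{B}}
\newcommand{\RR}{\mathfrak{R}}
\newcommand{\NN}{\mathfrak{N}}
\newcommand{\LL}{\mathfrak{L}}
\newcommand{\MM}{\mathcal{M}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}

\begin{document}

\title[Landen transformations on the half-line]
{Landen Transformations for Arbitrary Rational Functions on the Half-Line}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass{Primary 33; Secondary 65, 68}

\begin{abstract}
The rational Landen transformation of Boros and Moll requires an even
integrand. We place it in a family of transformations with a modulus, and
prove that $2\log_2N+O(1)$ steps give $N$ binary digits of the integral of any
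integrable rational function on the half-line. It follows that the logarithm
is computed to $N$ digits by $O(\log N)$ rational operations with stored
constants, which is optimal, and that the logarithm and $\pi$ take
$O(\log N\log\log N)$ operations without them. We also determine all algebraic
Landen transformations of the half-line that have no modulus. None of these
converges faster than linearly.
\end{abstract}

\maketitle

\section{Introduction}\label{sec-intro}

For $p\ge1$ let $\BB_p$ be the space of fractions
\[
F(t)=\frac{A(t)}{Q(t)},\qquad A(t):=\sum_{j=0}^{p}b_jt^j,\qquad
Q(t):=\sum_{j=0}^{p}a_jt^j,
\]
with complex coefficients, where $a_p\ne0$ and $Q$ has no zero in
$[0,\infty)$. A fraction is identified with its list of coefficients, so common
factors are not cancelled. For $p\ge2$ let $\RR_p$ be the space of fractions
$R=P/Q$ with $Q$ as before and $\deg P\le p-2$. Our subject is the integral
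\[
I(R):=\ift R(t)\,dt,\qquad R\in\RR_p .
\]
No parity is assumed. A bilinear substitution brings every convergent integral
of a rational function over an interval or a half-line to this form.

Introduce a {\em modulus} $0<k\le1$ and define
\[
s(t):=\frac{(t-1)^2}{4t},\qquad
\omega_k:=\frac{dt}{t\sqrt{1+k^2s(t)}},\qquad
U_k(F):=\ift F\,\omega_k .
\]
At one end of this family,
\[
U_1(F)=4\ift\frac{F(z^2)}{1+z^2}\,dz
\]
is the general integral of an even rational function. At the other end,
$U_k(tR)\to I(R)$ as $k\to0$.

Section \ref{sec-formula} gives a map $\Phi_p$ of $(0,1]\times\BB_p$ to itself
that preserves $U_k(F)$ and is quadratic in the coefficients of $F$. The case
$k=1$ is the transformation of Boros and Moll \cite[Theorem 5.1]{bm}. For $p=2$
the map is $k\to2\sqrt k/(1+k)$ together with
\begin{equation}\label{scheme2}
\begin{aligned}
a_0&\to(a_0+a_1+a_2)^2,\\
a_1&\to4(a_0a_1+a_1a_2+4a_0a_2)/k,\\
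a_2&\to16a_0a_2/k^2,\\
b_0&\to2(a_0+a_1+a_2)(b_0+b_1+b_2)/(1+k),\\
b_1&\to4\bigl(b_0(a_1+4a_2)+b_1(a_0+a_2)+b_2(a_1+4a_0)\bigr)/(k+k^2),\\
b_2&\to16(a_0b_2+a_2b_0)/(k^2+k^3).
\end{aligned}
\end{equation}
The case $p=1$, which leads to the logarithm, is in Section \ref{sec-one}.

In Section \ref{sec-conv} we prove that the iterates of $\Phi_p$ converge
quadratically, and then the main result, Theorem \ref{main}. Start from
$k=2^{-N}$ and $F=tR$, where $R\in\RR_p$ is arbitrary. After
$n=2\log_2N+O(1)$ steps the coefficients satisfy
\[
\ift R(t)\,dt=2\pi\times\frac{b_0^{(n)}}{a_0^{(n)}}+O(2^{-N}),
\]
with explicit constants. The iteration does not use the roots of $Q$.

The only square roots in this process are in the sequence of moduli, which does
not depend on $R$. In Section \ref{sec-count} we deduce that $I(R)$, and in
particular $\log x$, is obtained to $N$ digits by $O(\log N)$ rational
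operations with stored constants. This order is optimal. We then show how to
produce the constants from the number $1$ in $O(\log N\log\log N)$ rational
operations. These are counts of exact arithmetic operations; no gain in bit
complexity is claimed.

The initial modulus has to be chosen according to the required precision. One
would prefer an algebraic map on the coefficients of $R$ alone that preserves
$I(R)$ and converges quadratically. Section \ref{sec-exact} shows that there is
none. In each degree the algebraic maps that preserve $I$ form a single family
$\LL_\lambda$, with $\lambda$ rational and $0<|\lambda|\le1$. Their iterates
converge when $|\lambda|<1$, but only linearly.

Two problems are left open: whether the factor $\log\log N$ can be removed, and
whether some other auxiliary parameters give an exact, quadratically convergent
iteration for $I(R)$.

\vskip 15pt
\no{\bf Some history}. Boros and Moll \cite{bm} constructed their
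transformation for even integrands of every degree. Hubbard and Moll \cite{hm}
identified it as a direct image of $1$-forms and proved its convergence. Manna
and Moll \cite{mm} obtained transformations of every order on the whole real
line, and stated the case of odd integrands on the half-line as an open
question; see also \cite{survey}. The root-squaring map, of which $\LL_{1/2}$
is essentially an inverse branch, is studied in \cite{blmms,jks}.

The substitution behind $\Phi_p$ is the classical one of Landen and Gauss.
Bartky \cite{bartky} applied it to complete elliptic integrals containing an
arbitrary function, and for $p=1$ it is the usual algorithm for integrals of the
third kind \cite{bulirsch}. The idea of reaching a logarithm through an almost
degenerate elliptic integral is due to Salamin and Brent; see
\cite{brent,agm}. So the invariance in Section \ref{sec-formula} is classical in
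substance. What we add is the estimate, uniform as $k\to0$, for all rational
integrands, and the results of Sections \ref{sec-count} and \ref{sec-exact}.

In the method of Salamin and Brent the argument $x$ is put into the modulus.
Each step then needs a square root that depends on $x$, and $\log x$ costs
$O(\log^2N)$ rational operations. J. and P. Borwein \cite{complexity} record
this bound, with a lower bound of order $\log N$, and ask whether the gap can be
closed. The recent construction of Tang and Townsend \cite{tt} also has size of
order $\log^2N$. Here $x$ is put into a pole instead, and this saves the factor
$\log N$. For the exponential, Ahrendt \cite{ahrendt} obtained $O(\log^2N)$,
which Corollary \ref{cor-log} improves slightly.

\section{The transformation formula}\label{sec-formula}

In this section we define $\Phi_p$ and prove that it preserves the integral.
Put $\gamma_{0,0}:=1$, $\gamma_{m,i}:=0$ for $i>m$, and
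\[
\gamma_{m,i}:=\frac{m}{m+i}\binom{m+i}{2i}\qquad(m\ge1,\ 0\le i\le m).
\]
The classical expansion of the Chebyshev polynomial $T_m(1+2s)$ reads
\begin{equation}\label{cheb}
\tfrac12(t^m+t^{-m})=\sum_{i=0}^m\gamma_{m,i}\,(4s(t))^i .
\end{equation}

\begin{Thm}\label{thm-inv}
Let $0<k\le1$ and $F=A/Q\in\BB_p$. Define $k^+:=2\sqrt k/(1+k)$ and, for
$0\le i\le p$,
\[
a_i^+:=\Bigl(\frac4k\Bigr)^{i}\sum_{j,l=0}^p\gamma_{|j-l|,i}\,a_ja_l,\qquad
b_i^+:=\frac2{1+k}\Bigl(\frac4k\Bigr)^{i}\sum_{j,l=0}^p\gamma_{|j-l|,i}\,b_ja_l .
\]
Let $F^+=A^+/Q^+$ have these coefficients, and put $\Phi_p(k,F):=(k^+,F^+)$.
Then $F^+\in\BB_p$ and
\[
U_{k^+}(F^+)=U_k(F).
\]
\end{Thm}

\begin{proof}
Let $u=k\,s(t)$. By (\ref{cheb}),
\begin{equation}\label{fold}
Q^+(u)=Q(t)Q(1/t),\qquad F^+(u)=\frac{F(t)+F(1/t)}{1+k}.
\end{equation}
The map $t\to u$ takes each of $(0,1]$ and $[1,\infty)$ bijectively onto
$[0,\infty)$. Hence $Q^+$ has no zero in $[0,\infty)$. Also
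$a_p^+=(4/k)^pa_0a_p\ne0$, so $F^+\in\BB_p$.

We have $dt/t=\pm ds/\sqrt{s(1+s)}$, with the sign of $t-1$, and
\[
(k+u)(1+ku)=(1+k)^2\,u\,\bigl(1+(k^+)^2s(u)\bigr).
\]
Therefore
\begin{equation}\label{form}
\pm\omega_k(t)=\frac{ds}{\sqrt{s(1+s)(1+k^2s)}}
=\frac{du}{\sqrt{u(k+u)(1+ku)}}=\frac{\omega_{k^+}(u)}{1+k}.
\end{equation}
Split $U_k(F)$ at $t=1$ and use (\ref{form}) in both parts.
\end{proof}

\no{\bf Note}. Let $E(z)$ be an integrable even rational function of degree
$2p$, and define $F$ by $F(z^2)=(1+z^2)E(z)$. For $k=1$ we have $k^+=1$, and
(\ref{fold}) says that $F^+(y^2)\,dy/(1+y^2)$ is the direct image of $E(z)\,dz$
under $y=(z-1/z)/2$. Up to a normalizing substitution $y\to c/y$, this is the
transformation of \cite{bm}, as described in \cite{hm}.

\section{The case of degree $1$}\label{sec-one}

In this section we write $\Phi_1$ in terms of the pole of $F$.

\begin{Cor}\label{cor-one}
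Let $F(t)=\alpha+\beta x/(t+x)$ with $x\notin(-\infty,0]$. Then $F^+$ has the
same form, with
\begin{equation}\label{scheme1}
x^+=\frac{k(1+x)^2}{4x},\qquad
\alpha^+=\frac{2\alpha+\beta}{1+k},\qquad
\beta^+=\frac{\beta}{1+k}\cdot\frac{x-1}{x+1}.
\end{equation}
\end{Cor}

\begin{proof}
With $u=k\,s(t)$ we have $(t+x)(1/t+x)=(4x/k)(u+x^+)$ and
\[
\frac{x}{t+x}+\frac{x}{1/t+x}=1+\frac{x-1}{x+1}\cdot\frac{x^+}{u+x^+}.
\]
Now apply (\ref{fold}).
\end{proof}

The logarithm is the integral
\begin{equation}\label{logint}
\log x=I(R_x),\qquad R_x(t):=\frac{x-1}{(t+1)(t+x)}.
\end{equation}
Here $tR_x=x/(t+x)-1/(t+1)$. By (\ref{fold}), $1/(t+1)$ has the same transform
as the constant $\tfrac12$. So from the first step on, the iterates of $tR_x$
are given, as functions, by (\ref{scheme1}) with $\alpha_0=-\tfrac12$,
$\beta_0=1$ and $x_0=x$.

\section{Convergence of the Landen sequence}\label{sec-conv}

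The goal of this section is to estimate the iterates
$(k_n,F_n):=\Phi_p^n(k,F)$. We write $F_n=A_n/Q_n$, with coefficients
$b_j^{(n)}$ and $a_j^{(n)}$, and $W_k:=U_k(1)$. Theorem \ref{thm-inv} with
$A=Q$ gives
\begin{equation}\label{wk}
W_k=\frac{2}{1+k}\,W_{k^+}.
\end{equation}

\begin{Lem}\label{lem-mod}
For $0<k\le1$,
\[
\sqrt k\le k^+\le2\sqrt k,\qquad0\le1-k^+\le(1-k)^2,\qquad
2\pi\le W_k\le\min\Bigl(\frac{2\pi}k,\,4\log\frac7k\Bigr).
\]
\end{Lem}

\begin{proof}
The first claim is clear, and the second follows from
$1-k^+=(1-\sqrt k)^2/(1+k)$. Setting $s=v^2$ in (\ref{form}) gives
\begin{equation}\label{wint}
W_k=4\ift\frac{dv}{\sqrt{(1+v^2)(1+k^2v^2)}} .
\end{equation}
Since $k^2(1+v^2)\le1+k^2v^2\le1+v^2$, we get $2\pi\le W_k\le2\pi/k$. Splitting
the integral at $v=1/k$ gives
$W_k/4\le\operatorname{arsinh}(1/k)+1\le\log(7/k)$.
\end{proof}

We next introduce an angle that is doubled at each step. Let
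\[
\theta_k(t):=\frac{\pi}{W_k}\int_t^\infty\omega_k,\qquad\text{and note that}\quad
\omega_k=\frac{2\,dt}{k\sqrt{t(t^2+\mu t+1)}},\quad\mu:=\frac4{k^2}-2 .
\]
If $k<1$, then $t^2+\mu t+1$ has two negative roots, one on each side of $-1$.
So $\theta_k$ is a Schwarz--Christoffel map of the upper half-plane onto a
rectangle, and it takes $[0,\infty]$ to the side $[0,\pi]$. Let $\eta$ be the
height of this rectangle. By reflection, the inverse of $\theta_k$ extends to an
even elliptic function $\varphi_k$ of order two, with periods $2\pi$ and
$2i\eta$. It has a double pole at $0$ and a double zero at $\pi$. For $k=1$ the
inverse is $\varphi_1(\theta)=\cot^2(\theta/2)$.

We have $\theta_k(1/t)=\pi-\theta_k(t)$ for $t>0$. By (\ref{form}) and
(\ref{wk}), $\theta_{k^+}(k\,s(t))=2\theta_k(t)$ for $t\ge1$. Hence
\begin{equation}\label{phi}
\varphi_k(\pi/2)=1,\qquad\varphi_k(\theta+\pi)=\frac1{\varphi_k(\theta)},\qquad
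k\,s(\varphi_k(\theta))=\varphi_{k^+}(2\theta).
\end{equation}

For a function $H$ on $[0,\infty]$ define the averages $\MM_0H:=H$ and
\[
(\MM_{n+1}H)(k_ns(t)):=\tfrac12\bigl[(\MM_nH)(t)+(\MM_nH)(1/t)\bigr].
\]
By (\ref{fold}) and (\ref{wk}),
\begin{equation}\label{avg}
W_{k_n}F_n=W_k\,\MM_nF .
\end{equation}
The next lemma is the standard estimate for the periodic trapezoidal rule
\cite{tw}.

\begin{Lem}\label{lem-trap}
Suppose $H\circ\varphi_k$ extends holomorphically to the strip
$|\operatorname{Im}\theta|<\sigma$ and is bounded there by $M$. Then
\[
\Bigl|(\MM_nH)(t)-\frac{U_k(H)}{W_k}\Bigr|\le\frac{2M}{e^{2^n\sigma}-1}
\qquad(0\le t\le\infty).
\]
\end{Lem}

\begin{proof}
Write $H(\varphi_k(\theta))=\sum h_me^{im\theta}$. Then $h_0=U_k(H)/W_k$ and
$|h_m|\le Me^{-\sigma|m|}$. By (\ref{phi}), one averaging removes the odd
frequencies and halves the even ones. Thus
$(\MM_nH)(\varphi_{k_n}(\theta))=\sum h_{2^nm}e^{im\theta}$, and we sum the
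bounds for $m\ne0$.
\end{proof}

\begin{Thm}\label{thm-conv}
Let $0<k\le1$, $F\in\BB_p$ and $L:=U_k(F)/2\pi$. There is $0<\tau<1$ such that
\[
k_n=1+O(\tau^{2^n}),\qquad
\frac{a_j^{(n)}}{a_0^{(n)}}=\binom pj+O(\tau^{2^n}),\qquad
\frac{b_j^{(n)}}{a_0^{(n)}}=\binom pjL+O(\tau^{2^n}).
\]
\end{Thm}

\begin{proof}
We allow $\tau<1$ to increase during the proof. Lemma \ref{lem-mod} gives the
claim for $k_n$, and $W_{k_n}=2\pi+O(\tau^{2^n})$. Lemma \ref{lem-trap} applies,
with some $\sigma>0$, to any function holomorphic near the arc $[0,\infty]$ of
the Riemann sphere. So (\ref{avg}) gives $F_n=L+O(\tau^{2^n})$ uniformly on
$[0,\infty]$.

Let $e_0(t):=1+t$ and $e_{n+1}(k_ns(t)):=e_n(t)e_n(1/t)$. As in Corollary
\ref{cor-one}, $e_n$ is a multiple of $t+\xi_n$, where $\xi_0=1$ and
$\xi_{n+1}=k_n(1+\xi_n)^2/(4\xi_n)$. This gives $\xi_1=k_0$ and
$\xi_n=1/k_{n-1}$ for $n\ge2$. Choose a branch $H$ of $\log(Q/e_0^p)$ near
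$[0,\infty]$. By (\ref{fold}), $Q_n/e_n^p=\exp(2^n\MM_nH)$, so Lemma
\ref{lem-trap} yields
\[
Q_n(t)/Q_n(0)=(1+t/\xi_n)^p\bigl(1+O(\tau^{2^n})\bigr)\qquad(t\ge0).
\]
To finish, interpolate $Q_n$ and $A_n=F_nQ_n$ at $t=0,1,\dots,p$.
\end{proof}

We now let the modulus tend to $0$. For $0<\rho\le1$ and $0<\delta\le1$ put
\[
S:=\{re^{i\phi}:\ \rho\le r\le1/\rho,\ \ \delta\le|\phi|\le\pi\}.
\]
Given $R\in\RR_p$, take $\rho$ and $\delta$ so small that the poles of $R$ are
interior to $S$. There is then a constant $B$ with
\begin{equation}\label{bound}
|R(t)|\le\frac{B}{(1+|t|)^2}\qquad(t\in\C\setminus S).
\end{equation}

\begin{Thm}\label{main}
Let $R\in\RR_p$ satisfy {\rm(\ref{bound})}, and let $N\ge7$ be a real number
with $4^{-N}\le\rho/2$. Iterate $\Phi_p$ starting from $k=2^{-N}$ and
$F(t)=tR(t)$. If $2^n\ge4N^2/\delta$, then
\[
\left|\,\ift R(t)\,dt-2\pi\,\frac{b_0^{(n)}}{a_0^{(n)}}\,\right|\le3B\,2^{-N}.
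\]
\end{Thm}

\begin{proof}
First compare $I(R)$ with $U_k(F)$. For $y\ge0$ we have
$0\le1-(1+y)^{-1/2}\le\min(1,y)\le\sqrt y$. Taking $y=k^2s(t)$ and then $t=z^2$,
\begin{equation}\label{err1}
|I(R)-U_k(F)|\le Bk\ift\frac{\sqrt{s(t)}\,dt}{(1+t)^2}
=Bk\ift\frac{|1-z^2|\,dz}{(1+z^2)^2}=B\,2^{-N}.
\end{equation}

Next we find a strip for Lemma \ref{lem-trap}. If $\rho\le|t|\le1/\rho$, then
$|k^2s(t)|\le k^2/\rho\le\frac12$. So the principal value of
$(1+k^2s(t))^{-1/2}$ is within $\sqrt2-1$ of $1$, and its real part exceeds
$\frac12$. Lemma \ref{lem-mod} and $N\ge7$ give $W_k\le4N$. For
$re^{i\phi}\in S$ with $\phi>0$, integration along the circle from $r$ yields
\[
|\operatorname{Im}\theta_k(re^{i\phi})|
=\frac{\pi}{W_k}\int_0^\phi\operatorname{Re}
\bigl(1+k^2s(re^{i\psi})\bigr)^{-1/2}d\psi
\ \ge\ \sigma:=\frac{\pi\delta}{8N}.
\]
The solutions of $\varphi_k(\theta)=t$ are $\pm\theta_k(t)$ modulo periods, and
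$|\operatorname{Im}\theta_k(t)|\le\eta$. Thus none of them is closer to the real
axis than $\theta_k(t)$. The case $\phi<0$ follows by conjugation. Hence
$\varphi_k$ maps the strip $|\operatorname{Im}\theta|<\sigma$ into the
complement of $S$ in the sphere, where $F$ is holomorphic and $|F|\le B/4$.
Since $2^n\sigma\ge\pi N/2$, Lemma \ref{lem-trap} and (\ref{avg}) give
\begin{equation}\label{err2}
|W_{k_n}F_n(0)-U_k(F)|\le\frac{2NB}{e^{\pi N/2}-1}\le2NB\,4^{-N}\le B\,2^{-N}.
\end{equation}

Finally let $m:=\lceil\log_2N\rceil$. Then $4^m<4N^2\le2^n$, so $n\ge2m$. By
Lemma \ref{lem-mod}, $k_m\ge k^{1/2^m}\ge\frac12$, and therefore
$1-k_n\le2^{-2^m}\le2^{-N}$. The same lemma shows that $w:=2\pi/W_{k_n}$ lies in
$[1-2^{-N},1]$. Now write
\[
2\pi F_n(0)-I(R)=w\bigl(W_{k_n}F_n(0)-I(R)\bigr)-(1-w)I(R),
\]
and use (\ref{err1}), (\ref{err2}) and $|I(R)|\le B$.
\end{proof}

\section{The number of operations}\label{sec-count}

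In this section we count the cost of Theorem \ref{main}. A {\em program} is a
fixed sequence of exact additions, subtractions, multiplications and divisions,
with no branching. Its {\em length} is the number of operations. A program
{\em with constants} may use stored numbers that depend on the precision but not
on the input. A program {\em without constants} starts from the input and the
number $1$.

Computing the moduli one at a time by Newton's method costs $O(\log^2N)$
operations. We avoid the square roots altogether. The moduli describe a chain of
$2$-isogenies, and such a chain is determined rationally by one torsion point.
The recursion that extracts it is that of De Feo, Jao and Pl\^ut \cite{djp}, who
work over finite fields. Here the torsion point is cheap because the first curve
is almost degenerate.

\begin{Lem}\label{lem-chain}
For every large integer $\ell$ there is a modulus $k_0$ with
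$2^{\ell-1}\le\log_2(1/k_0)\le2^\ell$, and a program without constants or input,
of length $O(\ell\log\ell)$, that gives each of $k_0,\dots,k_{2\ell-1}$ with
error at most $k_0$.
\end{Lem}

\begin{proof}
We begin with two classical formulas for $\varphi_k$, $k<1$. Let $K$ and $K'$ be
the complete elliptic integrals of modulus $k$ and $\sqrt{1-k^2}$. By
(\ref{wint}), $W_k=4K'$. Integrating along the unit circle from $1$ to $-1$
gives $\eta=2\pi K/W_k$. So $q:=e^{-\pi^2/(2\eta)}=e^{-\pi K'/K}$ is Jacobi's
nome, which takes every value in $(0,1)$. With $w:=q^{2\theta/\pi}$ we have
\begin{equation}\label{prod}
\varphi_k(\theta)=\frac wq\prod_{i=0}^\infty
\left(\frac{(1-q^{4i+2}w)(1-q^{4i+2}/w)}{(1-q^{4i}w)(1-q^{4i+4}/w)}\right)^2 .
\end{equation}
Indeed, the right side is unchanged by $w\to q^4w$, so it has periods $2\pi$ and
$2i\eta$. It has the same zeros and poles as $\varphi_k$, and it equals $1$ at
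$w=q$, that is, at $\theta=\pi/2$. The second formula is the duplication law, in
the form used in \cite{mont}:
\[
\varphi_k(2\theta)=D_\mu(\varphi_k(\theta)),\qquad
D_\mu(t):=\frac{(t^2-1)^2}{4t(t^2+\mu t+1)}.
\]
Both sides have double poles at the four points with $2\theta\equiv0$. Both have
double zeros at the four points with $2\theta\equiv\pi$, where $\varphi_k^2=1$
by (\ref{phi}). Their ratio tends to $1$ at $\theta=0$.

Now put $y:=1-2^{-\ell}$ and $q:=y^{2^{2\ell}}$, and let $k_0$ be the modulus
with nome $q$. Define $\mu_j:=4/k_j^2-2$ and
$z_{j,m}:=\varphi_{k_j}(\pi/2^{m+1})$, so that $z_{j,0}=1$. The duplication law
and (\ref{phi}) give
\begin{equation}\label{rules}
\begin{aligned}
z_{j,m-1}&=D_{\mu_j}(z_{j,m}),&\qquad z_{j+1,m-1}&=k_j\,s(z_{j,m}),\\
k_j&=1/s(z_{j,1}),&\mu_{j+1}&=k_j+1/k_j .
\end{aligned}
\end{equation}
By (\ref{prod}), $z_{0,1}\sim q^{-1/2}$ as $\ell\to\infty$. Hence
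$k_0\sim4\sqrt q$ and $\log_2(1/k_0)\sim2^\ell/(2\log2)$, which lies in the
stated range.

Consider the task of finding $k_j,\dots,k_{j+m-1}$ from $\mu_j$ and $z_{j,m}$.
For $m=1$ use the third rule in (\ref{rules}). For $m>1$ let
$m'=\lceil m/2\rceil$ and $m''=m-m'$. Apply the first rule $m''$ times to get
$z_{j,m'}$, and find $k_j,\dots,k_{j+m'-1}$ recursively. With these moduli, the
second rule carries $z_{j,m}$ to $z_{j+m',m''}$ and the fourth gives
$\mu_{j+m'}$. A second recursive call finds the other $m''$ moduli. The cost
satisfies $T(m)\le T(m')+T(m'')+O(m)$, so $T(m)=O(m\log m)$. Since
$\mu_0=4s(z_{0,1})^2-2$, a program of length $O(\ell\log\ell)$ produces
$k_0,\dots,k_{2\ell-1}$ exactly from the two numbers $z_{0,1}$ and $z_{0,2\ell}$.

It remains to approximate these two numbers. From $W_k\ge2\pi$ and
$\omega_k\le2\,dt/(kt^{3/2})$ we get $\theta_k(t)\le2/(k\sqrt t)$. Also
$z_{j,m}\ge z_{j,1}>1$ and $s(z_{j,1})\ge1$. Thus, for $1\le m\le2\ell$ and
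large $\ell$,
\[
5<z_{j,m}\le4^{m+1}/k_j^2\le k_0^{-3}.
\]
So every divisor in the program is at least $k_0$, and every value is at most
$k_0^{-C}$ in absolute value, with $C$ an absolute constant. By Lemma
\ref{lem-pert} it suffices to know the two inputs with error
$k_0^{C'\ell\log\ell}$, for a suitable constant $C'$. They are given by
(\ref{prod}) with $w=y^{2^{2\ell-1}}$ and $w=y$. Keeping the factors with $i<J$
gives relative error $O(q^{4J})$ and costs $O(\ell+J)$ operations. Since
$q<k_0$, we may take $J=O(\ell\log\ell)$.
\end{proof}

\begin{Thm}\label{thm-count}
Let $\mathcal C$ be a compact subset of $\RR_p$. The integral $I(R)$ is computed
from the coefficients of $R$, with error at most $2^{-N}$ for all
$R\in\mathcal C$, by
\begin{itemize}
\item[(a)] a program with constants of length $O(\log N)$;
\item[(b)] a program without constants of length $O(\log N\log\log N)$.
\end{itemize}
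\end{Thm}

\begin{proof}
One choice of $\rho,\delta,B$ serves for all of $\mathcal C$. It suffices to
reach the error $O(2^{-N})$, since $N$ may be increased by a constant. For (a),
store $\pi$ and the moduli and apply Theorem \ref{main}. Each step costs a
number of operations that depends only on $p$.

For (b), let $\ell$ be least with $2^{\ell-1}\ge N^4$ and take the moduli of
Lemma \ref{lem-chain}. The numbers $N_j:=\log_2(1/k_j)$ satisfy
$N_j/2-1\le N_{j+1}\le N_j/2$. So the last index $j$ with $N_j\ge N$ has
$j\le\ell$ and $N_j<2N+2$. Apply Theorem \ref{main} with initial modulus $k_j$
and the least admissible $n$. Then $2^n=O(N^2)$, so $n<\ell$ for large $N$. All
the moduli needed are thus available, with error at most $2^{-N^4}$.

Suppose first that the exact moduli are used. If the coefficients are bounded by
$\Gamma\ge1$ before a step, then all values in that step are bounded by
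$2^{O(N)}\Gamma^2$. So all values are at most $2^{O(N2^n)}=2^{O(N^3)}$. The
divisors are fixed integers, the numbers $k_i$ and $1+k_i$, and $a_0^{(n)}$. By
(\ref{fold}),
\[
|a_0^{(n)}|\ge\Bigl(\min_{t\ge0}|Q(t)|\Bigr)^{2^n}\ge2^{-O(N^2)}.
\]
By Lemma \ref{lem-pert}, using the approximate moduli changes the output by at
most $2^{O(N^3\log N)-N^4}$. We therefore obtain $I(R)/2\pi$ with error
$O(2^{-N})$. The same procedure applied to $(1+t)^{-2}$ gives $1/(2\pi)$, and
one division finishes the proof.
\end{proof}

\begin{Cor}\label{cor-log}
For error $2^{-N}$ the following bounds hold.
\begin{itemize}
\item[(a)] With constants, $\log x$ takes $O(\log N)$ operations on any compact
subset of $\C\setminus(-\infty,0]$. On $[1,2]$ at least $\frac13\log_2N-O(1)$
are necessary.
\item[(b)] Without constants, $\log x$ on such a set and the number $\pi$ take
$O(\log N\log\log N)$ operations.
\item[(c)] Without constants, $e^x$ on $[-1,1]$ takes $O(\log^2N/\log\log N)$
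operations.
\end{itemize}
\end{Cor}

\begin{proof}
The upper bounds in (a) and (b) follow from (\ref{logint}) and from Theorem
\ref{thm-count} and its proof. A program of length $m$ computes a rational
function of degree at most $2^m$, so Lemma \ref{lem-lower} gives the lower
bound.

For (c) we invert the logarithm by the usual iteration of high order. Squaring
twice at the end, we may assume $|x|\le\frac14$. Put $m:=\lceil\log_2N\rceil$
and $y_0:=1$. Given $y_i\in[\frac12,2]$, compute a real number $d_i$ within
$2^{-N}$ of $\epsilon_i:=x-\log y_i$, and let
$y_{i+1}:=y_i\sum_{j\le m}d_i^j/j!$. If $|\epsilon_i|\le\frac14$ and $N$ is
large, then
\[
|\epsilon_{i+1}|\le2^{-N}+O\bigl(|d_i|^{m+1}/(m+1)!\bigr)\le2^{1-N}+|\epsilon_i|^m .
\]
So $|\epsilon_i|\le\frac14$ and $y_i\in[\frac12,2]$ for all $i$, and
$\epsilon_i=O(2^{-N})$ after $O(\log N/\log m)$ rounds. The moduli and $\pi$ are
computed only once. After that each round costs $O(\log N)$.
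\end{proof}

\section{Transformations without a modulus}\label{sec-exact}

In this section we find all algebraic maps on the coefficients of $R$ that
preserve $I(R)$. Let $\NN_p$ be the set of $R\in\RR_p$ with real coefficients and
$a_0=a_p=1$. This is the normalization of \cite{bm}, and it is reached by
scaling $t$ and dividing $P$ and $Q$ by a constant. The set $\NN_p$ is open in
$\R^{2p-2}$. An {\em algebraic Landen transformation} is a real-analytic map
$\Psi:\NN_p\to\NN_p$ whose components are algebraic functions and which
satisfies $I\circ\Psi=I$.

Write $Q=\prod_{i=1}^p(t+r_i)$, so that $r_i\notin(-\infty,0]$. We use principal
logarithms and powers. Since $Q$ is real and $Q(0)=1$, we have
$\sum\log r_i=0$. If the $r_i$ are distinct, then
\[
R=\sum_{i=1}^p\frac{c_i}{t+r_i},\qquad\sum_{i=1}^pc_i=0,\qquad
I(R)=-\sum_{i=1}^pc_i\log r_i .
\]
For such $R$ and real $\lambda$ with $0<|\lambda|\le1$ define
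\[
\LL_\lambda R:=\frac1\lambda\sum_{i=1}^p\frac{c_i}{t+r_i^\lambda},
\qquad\text{with denominator }Q_\lambda:=\prod_{i=1}^p(t+r_i^\lambda).
\]

\begin{Thm}\label{thm-rigid}
Let $p\ge2$.
\begin{itemize}
\item[(a)] Each $\LL_\lambda$ extends analytically to $\NN_p$. The algebraic
Landen transformations are exactly the maps $\LL_\lambda$ with $\lambda\in\Q$
and $0<|\lambda|\le1$.
\item[(b)] If $0<|\lambda|<1$, the coefficients of $\LL_\lambda^nR$ converge to
those of
\[
I(R)\,\frac{(1+t)^{p-2}}{(1+t)^p}.
\]
The error is $O(|\lambda|^n)$. Unless $Q=(1+t)^p$, it is at least
$c|\lambda|^{pn}$ for some $c>0$.
\item[(c)] The only algebraic Landen transformations with rational components
are the identity $\LL_1$ and the involution $\LL_{-1}$ induced by $t\to1/t$.
\end{itemize}
\end{Thm}

\begin{proof}
{\em Existence and convergence}. Take a contour in $\C\setminus[0,\infty)$ that
winds once around each zero of $Q$. For $t\ge0$,
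\[
(\LL_\lambda R)(t)=\frac1{2\pi i}\oint\frac1\lambda
\Bigl(\frac1{t+(-z)^\lambda}-\frac1{t+1}\Bigr)R(z)\,dz ,
\]
and $Q_\lambda$ is determined by the power sums
\begin{equation}\label{power}
\sum_ir_i^{m\lambda}=\frac1{2\pi i}\oint(-z)^{m\lambda}\,\frac{Q'(z)}{Q(z)}\,dz .
\end{equation}
These integrals are analytic in $(R,\lambda)\in\NN_p\times[-1,1]$, including at
multiple roots and at $\lambda=0$. By interpolation, so are all coefficients of
$\LL_\lambda R$. The identities
\[
I(\LL_\lambda R)=I(R),\qquad\LL_\lambda^n=\LL_{\lambda^n},\qquad
(\LL_0R)(t)=\frac{I(R)}{(1+t)^2},\qquad Q_0=(1+t)^p
\]
are immediate for distinct $r_i$, and hold in general by continuity. So
$\LL_\lambda$ is an algebraic Landen transformation for rational $\lambda\ne0$,
and the upper bound in (b) follows. The paths $\LL_\lambda R$, $0\le\lambda\le1$,
join every point to the line $Q=(1+t)^p$. Hence $\NN_p$ is connected.

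If some $r_i\ne1$, then $(1+t)^p-Q_{\lambda^n}(t)$ takes the value
$(1-r_i^{\lambda^n})^p\sim(-\lambda^n\log r_i)^p$ at the bounded points
$t=-r_i^{\lambda^n}$. This proves the lower bound in (b).

{\em Uniqueness}. Let $\Psi$ be an algebraic Landen transformation and let
$V:=\{v\in\R^p:\sum v_i=0\}$. For $v,c\in V$ put
\[
R_{v,c}:=\sum_{i=1}^p\frac{c_i}{t+e^{v_i}},\qquad
\text{with denominator }\prod_{i=1}^p(t+e^{v_i}).
\]
This is an analytic map from $V\times V$ to $\NN_p$ whose image has interior
points, and $I(R_{v,c})=-c\cdot v$.

Choose a small ball in $V\times V$ on which the denominator of $\Psi(R_{v,c})$
has a constant number $m\le p$ of distinct roots $-r_j'$. These roots and the
residues $c_j'$ are analytic on the ball, and they are algebraic functions of
the coordinates $e^{v_i},c_i$ ($i<p$). Put $v_j':=\log r_j'$. Integrating the
partial fractions of $\Psi(R_{v,c})$ gives
\begin{equation}\label{logs}
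\sum_{i<p}c_i(v_i-v_p)=g+\sum_{j<m}c_j'(v_j'-v_m'),
\end{equation}
where $g$ is algebraic and comes from the multiple poles.

Consider the $\Q$-span of the logarithms in (\ref{logs}), modulo constants.
Extend the functions $v_i-v_p$, $i<p$, to a basis of it, and expand each
$v_j'-v_m'$ in this basis. By Lemma \ref{lem-logs} we may compare coefficients.
It follows that each $c_i$ is a rational linear combination of
$c_1',\dots,c_{m-1}'$. But $c_1,\dots,c_{p-1}$ are linearly independent over
$\C$. Therefore $m=p$, $g=0$, and $c'=Cc$ for an invertible linear map $C$ of $V$
defined over $\Q$. In particular $c_1',\dots,c_{p-1}'$ are linearly independent.
The added basis elements have coefficient zero on the left of (\ref{logs}), so
they occur in no $v_j'-v_p'$. Since $\sum v_j'=0$, we get $v'=Gv+\kappa$, where
$G$ is a linear map of $V$ defined over $\Q$ and $\kappa\in V\otimes\C$ is
constant. Now (\ref{logs}) reads $c\cdot v=Cc\cdot(Gv+\kappa)$. This forces
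$\kappa=0$ and $C^{T}G=1$ on $V$. Thus
\[
\Psi(R_{v,c})=R_{Gv,\,Cc}
\]
on the ball, and by analytic continuation on all of $V\times V$.

Let $\sigma$ belong to the symmetric group $S_p$. Since
$R_{\sigma v,\sigma c}=R_{v,c}$, the vector $G\sigma v$ is a permutation of $Gv$
for every $v$. As $V$ is not a finite union of proper subspaces,
$G\sigma G^{-1}\in S_p$. The transpositions are exactly the permutations whose
fixed space in $V$ has codimension one, so conjugation by $G$ preserves them. An
automorphism of $S_p$ with this property is inner. After renumbering the $r_j'$
we may therefore assume that $G$ commutes with $S_p$. The action of $S_p$ on $V$
is absolutely irreducible, so $G$ is a scalar $\lambda\in\Q\setminus\{0\}$, and
$C=1/\lambda$.

By (\ref{power}), $\prod(t+r_i^\lambda)$ is analytic on $\NN_p$ for every real
$\lambda$. Since $\NN_p$ is connected, it is the denominator of $\Psi(R)$ for all
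$R\in\NN_p$. If $|\lambda|>1$, the choice
$r=(e^{i\pi/\lambda},e^{-i\pi/\lambda},1,\dots,1)$ makes it vanish at $t=1$,
which is impossible. So $|\lambda|\le1$, and $\Psi=\LL_\lambda$ by analytic
continuation. This proves (a).

Finally, take $r=(x,1/x,1,\dots,1)$. The coefficient of $t^{p-1}$ in $Q_\lambda$
is $x^\lambda+x^{-\lambda}+p-2$, which is not rational in $x$ for
$0<|\lambda|<1$. Since $(\LL_{-1}R)(t)=t^{-2}R(1/t)$, this proves (c).
\end{proof}

\section{Examples}\label{sec-examples}

We illustrate the two kinds of transformation.

\vskip 8pt
\no{\bf Example 1}. The integral
\[
\ift\frac{dt}{t^2+3t+2}=\log2
\]
is covered by (\ref{scheme1}). With $k=10^{-4}$ the rounded iterates are:
\begin{center}
\begin{tabular}{||c|c|c|c|c||}
\hline
$n$&$k_n$&$x_n$&$\alpha_n$&$\beta_n$\\ \hline
0&.000100&2&$-.5$&1\\
1&.019998&.0001125&0&.333300\\
2&.277283&44.4500&.326765&$-.326692$\\
3&.824527&3.22151&.255886&$-.244516$\\
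4&.995364&1.14031&.146480&$-.070524$\\
5&.999997&.999660&.111476&$-.002317$\\
6&1.00000&.999997&.110318&.000000\\ \hline
\end{tabular}
\end{center}
One more step gives $\alpha_7\approx.1103178$ and $2\pi\alpha_7\approx.693147$.

\vskip 8pt
\no{\bf Example 2}. An odd integrand. For $a>-2$,
\[
\ift\frac{2bz\,dz}{z^4+az^2+1}=\ift\frac{b\,dt}{t^2+at+1}.
\]
The map $\LL_{1/2}$ preserves this integral and is given by
\[
a\to\sqrt{a+2},\qquad b\to\frac{2b}{\sqrt{a+2}}.
\]
This is the angle bisection of Archimedes. The iterates converge linearly to
$(2,I)$, where $I$ is the value of the integral. By Theorem \ref{thm-rigid}, no
algebraic Landen transformation of $(a,b)$ has a higher order of convergence. In
contrast, the scheme (\ref{scheme2}), started from $k=2^{-N}$,
$(a_0,a_1,a_2)=(1,a,1)$ and $(b_0,b_1,b_2)=(0,b,0)$, gives $I$ with error
$O(2^{-N})$ in $2\log_2N+O(1)$ steps.

\appendix
\section{Three auxiliary lemmas}\label{sec-app}

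The following facts are known in various forms. We prove the versions used
above.

\begin{Lem}\label{lem-pert}
Let $X\ge2$. Suppose that in a run of a program of length $m$ all inputs and
values have absolute value at most $X$, and all divisors have absolute value at
least $1/X$. If the inputs are changed by at most $\epsilon\le X^{-5m}$, then the
program remains defined and its values change by at most $X^{5m}\epsilon$.
\end{Lem}

\begin{proof}
Suppose two operands have errors at most $e\le1/(2X)$. The error is at most $2e$
in their sum or difference, $3Xe$ in their product, and $4X^3e$ in their
quotient. Each of these is at most $X^5e$. Now use induction.
\end{proof}

The next estimate is crude, but it is enough for Corollary \ref{cor-log}.

\begin{Lem}\label{lem-lower}
There is a constant $C$ such that every rational function $f$ of degree at most
$d$, with $d\ge1$, satisfies $\sup_{[1,2]}|f-\log|\ge e^{-Cd^3}$.
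\end{Lem}

\begin{proof}
Put $h:=1/(2d+1)$, $x_i:=1+2ih$ and $y_i:=x_i+h$ for $0\le i\le d$. Call the
supremum $\epsilon$; we may assume $\epsilon\le h/2$. Let $\Lambda(f)$ be the
matrix with entries $(f(x_i)-f(y_j))/(x_i-y_j)$. If $g$ is the denominator of
$f$, then $g(x)g(y)(f(x)-f(y))/(x-y)$ is a polynomial of degree less than $d$ in
$x$. Hence $\det\Lambda(f)=0$.

The entries of $\Lambda(\log)$ are $\ift dt/((t+x_i)(t+y_j))$, and they lie in
$(0,1]$. Let $\Delta$ denote the Vandermonde product. Andr\'eief's identity and
Cauchy's determinant give
\[
\det\Lambda(\log)=\int_{0<t_0<\dots<t_d}
\frac{\Delta(t)^2\Delta(x)\Delta(y)\,dt}{\prod_{i,l}(t_l+x_i)(t_l+y_i)}
\ \ge\ \frac{h^{(d+1)(2d+1)}}{16^{(d+1)^2}},
\]
where we have kept only the region $x_l<t_l<y_l$. The entries of the two
matrices differ by at most $2\epsilon/h\le1$. So their determinants differ by at
most $(d+1)!\,(d+1)\,2^{d+1}\epsilon/h$, and the result follows.
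\end{proof}

The last lemma is a form of a theorem of Ostrowski \cite{ostrowski}.

\begin{Lem}\label{lem-logs}
Let $f_1,\dots,f_m$ be nonvanishing analytic algebraic functions on a ball in
$\R^d$, with complex values. Suppose their logarithms are linearly independent
over $\Q$ modulo constants. Then $1,\log f_1,\dots,\log f_m$ are linearly
independent over the algebraic functions.
\end{Lem}

\begin{proof}
Take a nontrivial relation $g_0+\sum g_i\log f_i=0$ with the fewest logarithms.
We may assume $g_1=1$. Each partial derivative of it is a relation with fewer
logarithms. So $g_1,\dots,g_m$ are constants, and $dg_0+\sum g_i\,df_i/f_i=0$.
Regard $g_0$ and the $f_i$ as rational functions on a smooth projective variety.
Integration over a small loop around any prime divisor $Z$ gives
$\sum g_i\operatorname{ord}_Zf_i=0$. Apply a $\Q$-linear map $\C\to\Q$ that fixes
$1$, and clear denominators. We obtain integers $n_i$, with $n_1\ne0$, such that
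$\prod f_i^{n_i}$ has no zeros or poles. This product is therefore constant,
contrary to the hypothesis.
\end{proof}

\end{document}
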